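\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\QLisse}{\on{QLisse}}
\newcommand{\Lisse}{\on{Lisse}}
\newcommand{\D}{\on{DMod}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Vect}{\on{Vect}}
\newcommand{\LS}{\on{LS}_G}
\newcommand{\Ran}{\on{Ran}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Maps}{\on{Maps}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\FactFun}{\on{FactFun}}
\newcommand{\CAlg}{\on{CAlg}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\Id}{\on{Id}}
\newcommand{\ind}{\on{ind}}
\newcommand{\restr}{\mathrm{restr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\disj}{\mathrm{disj}}
\newcommand{\Fact}{\mathbf{Fact}^{\restr}}
\newcommand{\ModCat}{\text{-}\mathbf{ModCat}}
\newcommand{\FactModCat}{\text{-}\mathbf{FactModCat}}
\newcommand{\wt}{\widetilde}
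\newcommand{\ul}{\underline}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\BE}{\mathbf E}
\newcommand{\BH}{\mathbf H}
\newcommand{\BK}{\mathbf K}
\newcommand{\BM}{\mathbf M}
\newcommand{\BN}{\mathbf N}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{pr}[subsubsection]{Proposition}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheorem{cnstr}[subsubsection]{Construction}
\numberwithin{equation}{section}
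\begin{document}

\title[Restricted local systems via free factorization functors]
{Local systems with restricted variation on the formal punctured disc
via free factorization functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bogdanova's theorem that module categories over
quasi-coherent sheaves on the stack of $G$-local systems with restricted
variation on the formal punctured disc embed fully faithfully into
factorization module categories over $\Rep(G)$. The proof finds the free
objects in categories of factorization functors. It needs no theory of
factorization restriction and works directly on any smooth curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic zero and a split connected reductive
$k$-group $G$. We stay on the spectral side, so $G$ plays the role of the
Langlands dual group.

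\subsubsection{Local geometric Langlands}
Frenkel and Gaitsgory \cite{FG} predict that a category with a loop group
action decomposes over the stack $\LS(D^\circ)$ of local systems on the formal
punctured disc. In the restricted theory \cite{AGKRRV,Ga3} this stack is
replaced by $\LS^{\restr}(D^\circ)$. What geometric Satake provides is a
factorization action of $\Rep(G)$. The theorem below implies that a restricted
decomposition inducing a given factorization action is unique if it exists.

\subsection{Statement of the result}
Let $X$ be a smooth curve, $x\in X(k)$ and $U=X\setminus x$. We work in the
de Rham setting, with unital factorization module categories at $x$.

\begin{thm}[Bogdanova \cite{Bo}]\label{intro}
The functor
$$\Fact:\QCoh(\LS^{\restr}(D^\circ))\ModCat\longrightarrow\Rep(G)\FactModCat$$
is a fully faithful functor of $(\infty,2)$-categories, compatible with the
forgetful functors to $\mathbf{DGCat}$.
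\end{thm}

This is the functor of \cite{Bo}; we construct it in \S\ref{ss:functor}. We do
not assume that $X$ is affine or connected.

\subsection{Motivation and earlier work}

\subsubsection{}
In topology, $\mathbb E_2$-modules over $\Rep(G)$ are modules over
quasi-coherent sheaves on the stack of local systems on a circle.
Theorem \ref{intro} is a de Rham counterpart of this fact. Chen, Fu, Gaitsgory
and Yang \cite{CFGY} prove an analogue for loop groups, and deduce the
unrestricted version of Theorem \ref{intro} for tori.

\subsubsection{}
The only earlier proof we know is that of \cite{Bo}. It moves to $X=\bA^1$ by
proving \'etale invariance of factorization module categories. It then reduces
both module categories to affine schemes, and applies a parameterized form of
the factorization restriction theorem of Chen and Fu. Finally it describes
modules over a commutative factorization algebra by horizontal jets, and uses
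that $\LS^{\restr}(D^\circ)\to\LS(D^\circ)$ is a monomorphism. None of these
steps occurs here.

\subsubsection{}
We do keep several ideas of \cite{Bo}: the use of Katz's extension to build
an affine section $\Psi$, the algebra of isomorphisms between two local
systems, and the argument for Lemma \ref{trivial}. That free factorization
modules are $!$-extensions from $\Ran_U$ is also a known principle; see
\cite[Appendices C, D]{Bo} and \cite[\S C.3]{GLC3}. Lemmas \ref{ell} and
\ref{L} are variants of the usual construction of commutative factorization
algebras \cite{BD,Ga2}. The tower in \S\ref{ss:tower} is an Adams tower, as in
the theory of descendable algebras \cite{Ma}.

No statement of \cite{Bo} is assumed. The two substantial results we cite are
Katz's extension theorem and the dualizability of
$\QCoh(\LS^{\restr}(D^\circ))$, which is due to \cite{AGKRRV}. Neither involves
factorization.

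\subsection{Outline of the argument}
Put $\cY=\LS^{\restr}(D^\circ)$ and $\BQ=\QCoh(\cY)$. Any functor
$f:\BC^1\to\BC^2$ between $\BQ$-modules freely generates a $\BQ$-linear functor
$\ind(f)$. The theorem follows formally once we know that $\Fact(\ind f)$ is
the free \emph{factorization} functor on $f$. We prove this in three steps.

First, the bar construction turns freeness into a statement with no
factorization structure in it: as a morphism of crystals, $\Fact(\ind f)$ is
the $!$-extension of $\Id\otimes f$ from $\Ran_U$. The $n$-th term of the bar
construction is the zeroth term for a disconnected curve, so a single statement
suffices.

Second, the $!$-extension property can be tested against morphisms that factor
through constant crystals on small open subsets of $X$. The reason is that
$k\to\cO(G)$ splits, so a certain tower is pointwise nilpotent. This step
replaces both \'etale invariance and factorization restriction.

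Third, for constant crystals the statement concerns one commutative algebra.
It holds for all commutative algebras because it holds for free ones. There it
reduces to a duality: the $!$-fiber at $x$ of the $!$-extension of a connection
is dual to its complex of solutions in $k((t))$.

\subsection{Notation and conventions}
We use derived algebraic geometry and DG categories as in \cite{GR}. Functors
between DG categories are continuous unless they arise as right adjoints, and
$\Fun$ denotes continuous functors. We write $\Hom$ for mapping complexes and
$\Maps$ for mapping spaces. For $S$ of finite type, $\D(S)=\QCoh(S_{\dR})$,
with unit $\cO$ and pullbacks $f^!$. The action of a monoidal category is
written with a dot.

Every commutative algebra in a symmetric monoidal DG category is a geometric
realization of free algebras $\Sym(V)$, by the bar resolution. So an assertion
that is stable under geometric realizations needs to be checked only for
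these. We call this \emph{reduction to free algebras}.

\subsection{Organization of the paper}
Section \ref{s:prelim} fixes the formalism, and Section \ref{s:statement}
constructs the functor. Section \ref{s:red} carries out the first two steps
above, and Section \ref{s:proof} the third.

\section{Preliminaries on factorization structures}\label{s:prelim}

The formalism is that of \cite{Ra1}, \cite[Appendix C]{GLC2} and \cite{CFGY}.

\subsection{Crystals of categories}

\subsubsection{}
For a curve $Y$, the $S$-points of the lax prestack $\Ran_Y$ form the poset of
finite, possibly empty, subsets $P\subset Y(S)$. Let $\Ran_x\subset\Ran_X$
consist of the subsets containing $x$, and define
$$u:\Ran_U\to\Ran_x,\qquad P\mapsto P\cup\{x\}.$$
Call $P$ \emph{split} if the graphs of its elements are pairwise disjoint.
Every split point of $\Ran_x$ lies in the image of $u$.

\subsubsection{}
Let $\cR$ be one of these lax prestacks, or an open part of a product of them.
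Test schemes are of finite type. An arrow $\theta:P\to P'$ from $P\in\cR(S)$ to
$P'\in\cR(S')$ is a map $S'\to S$ with an inclusion $P|_{S'}\subset P'$.

A crystal of categories $\BM$ on $\cR$ consists of $\D(S)$-modules $\BM_P$ and
transition functors $\theta_\dagger$, compatible with base change. A morphism
$F:\BM\to\BN$ consists of $\D(S)$-linear functors $F_P$ and coherent maps
$\theta_\dagger F_P\to F_{P'}\theta_\dagger$, invertible when $\theta$ is a base
change. It is \emph{strict} if they are always invertible. Morphisms form a DG
category $\Fun_\cR(\BM,\BN)$ with pointwise colimits, in which
\begin{equation}\label{end}
\Hom(F',F)=\lim_{\theta:P\to P'}\Hom(\theta_\dagger F'_P,\,F_{P'}\theta_\dagger).
\end{equation}
The limit is over the twisted arrow category. Pullback of crystals and their
morphisms is denoted by $(-)^\bullet$.

Write $\ul\BC$ for the constant crystal $P\mapsto\D(S)\otimes\BC$, and put
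$\D(\cR;\BC)=\Fun_\cR(\ul\Vect,\ul\BC)$. Since $\D(S)$ is dualizable,
$$\Fun_\cR(\ul{\BC^1},\ul{\BC^2})=\D(\cR;\Fun(\BC^1,\BC^2)).$$

\subsubsection{}\label{adjoints}
We use two standard adjunctions.

(a) Suppose the components of a strict morphism have continuous
$\D(S)$-linear right adjoints. Then these assemble to a right adjoint in the
2-category of crystals; cf.\ \cite[\S7.3.2]{HA}.

(b) Let $w:\cW\subset\cR$ be an \emph{open sieve}. This means that the locus
where $P\in\cR(S)$ lies in $\cW$ is an open subscheme $w_P:S_P\subset S$, and
that $S_{P'}\subset S_P$ whenever $P\subset P'$. Then
$w^\bullet:\Fun_\cR(\BM,\BN)\to\Fun_\cW(w^\bullet\BM,w^\bullet\BN)$ has a right
adjoint $w_*$, given by
$$(w_*F)_P=w_{P,*}\circ F_{P|_{S_P}}\circ w_P^!.$$
This follows from \eqref{end}, because $P\mapsto P|_{S_P}$ is left adjoint to
the inclusion of the points of $\cW$. The formula shows that $w_*$ commutes
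with pullback along any map to $\cR$.

\begin{lm}\label{ghost}
Let $S=S_0\supset\dots\supset S_r=\emptyset$ be closed subsets. Let
$\phi_1,\dots,\phi_r$ be composable maps in a $\D(S)$-module category, with
$\phi_a$ zero after $!$-restriction to $S_{a-1}\setminus S_a$. Then
$\phi_r\circ\dots\circ\phi_1=0$.
\end{lm}

\begin{proof}
Suppose that $\phi_{a-1}\circ\dots\circ\phi_1$ factors through an object $N$
supported on $S_{a-1}$. By adjunction, the resulting map from $N$ to the target
of $\phi_a$ vanishes on $S\setminus S_a$. It therefore factors through an
object supported on $S_a$. Conclude by induction.
\end{proof}

Every $P$ becomes split on the strata of a finite stratification. Applying the
lemma to identity maps, we see that \emph{a morphism of crystals which vanishes
at all split points is zero}.

\subsection{Factorization functors}

\subsubsection{}
Let $\BA$ be a unital factorization category, and let $\BM$, $\BN$ be
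factorization $\BA$-module categories on $\Ran_x$. Put
$$\cR_n=(\Ran_U^n\times\Ran_x)_{\disj},\qquad
\BM_n=(\BA^{\boxtimes n}\boxtimes\BM)|_{\cR_n}.$$
The action identifies $\BM_n$ with the pullback of $\BM$ along the union map.
A factorization functor is a map of $\BA$-modules, so the bar construction
spells out its coherence data:
\begin{equation}\label{bar}
\FactFun_\BA(\BM,\BN)=\Tot_n\,\Fun_{\cR_n}(\BM_n,\BN_n).
\end{equation}
We write $F_n$ for the components of $F$, and $F_x:\BM_x\to\BN_x$ for its
\emph{core}, its value at $P=\{x\}$. Colimits in \eqref{bar} are pointwise.

\subsubsection{}
The preimage of $\cR_n$ under $u$, applied to the last factor, is
$\cR_n^\circ=(\Ran_U^{n+1})_{\disj}$. Factorization identifies $u^\bullet\BM$
with the free module $\BA\otimes\BM_x$ on $\Ran_U$. Hence the pullback of the
cosimplicial category in \eqref{bar} is split, by inserting the empty set, and
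\begin{equation}\label{barU}
\Tot_n\,\Fun_{\cR^\circ_n}(u^\bullet\BM_n,u^\bullet\BN_n)=\Fun(\BM_x,\BN_x).
\end{equation}
Here a functor $f$ corresponds to the system $\Id\otimes f$, and $u^\bullet F$
corresponds to $F_x$. In particular, if $F_x=0$ then $F$ vanishes at split
points. So \emph{the core functor $F\mapsto F_x$ is conservative}.

\section{Statement of the result}\label{s:statement}

\subsection{Lisse sheaves}
Let $\Lisse(D^\circ)^\heartsuit$ be the category of finite rank connections
over the field of Laurent series at $x$. Let $\BH=\QLisse(D^\circ)$ be the
ind-completion of its bounded derived category, with unit $\cO$.

\begin{thm}[{Katz \cite[Theorem 2.4.10]{Ka}}]\label{katz}
Restriction of finite rank connections from $\bG_m=\Spec k[t,t^{-1}]$ to
$\Spec k((t))$ has an exact symmetric monoidal section.
\end{thm}

\begin{df}
Call $X$ \emph{small} if it is affine, $\Omega^1_X$ is trivial, and the ideal
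of $x$ is generated by a function $t$.
\end{df}

Line bundles on a semilocal scheme are trivial. So any finite set of points of
$X$ lies in a small dense open neighborhood of $x$.

\subsubsection{}
Let $X$ be small and fix $t$. Write $j:U\to X$ and $i:x\to X$ for the
inclusions. Theorem \ref{katz} and pullback along $t:U\to\bG_m$ give a
symmetric monoidal functor
$$\BH\to\D(U),\qquad V\mapsto\wt V,$$
such that $\wt V$ restricts to $V$ on $D^\circ$. Connections of finite rank are
holonomic, so we also have a functor $J:\BH\to\D(X)$, $V\mapsto j_!\wt V$. For
any DG category $\BE$, and any $V\in\BH^{\otimes n}\otimes\BE$ and
$N\in\D(X^n)\otimes\BE$, restriction gives an isomorphism
\begin{equation}\label{jshriek}
\Hom(J^{\otimes n}V,N)=\Hom(\wt V,N|_{U^n}).
\end{equation}
Indeed, we may assume $V=V_1\boxtimes\dots\boxtimes V_n\boxtimes e$ with the
$V_a$ of finite rank. Then $\Hom(JV_a,-)=\Hom(\wt V_a,j^!-)$ as continuous
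functors on $\D(X)$, and we tensor these identities with each other and with
$\Id_\BE$.

\begin{lm}\label{h}
The functor $h=i^!J:\BH\to\Vect$ is left adjoint to $W\mapsto\cO\otimes W$.
The counit is induced by $j_!\cO_U\to\cO_X$. The Ext groups between finite rank
connections on $D^\circ$ are finite-dimensional and vanish above degree $1$.
\end{lm}

\begin{proof}
We must show that $\Hom(V,\cO\otimes W)\to\Hom(hV,W)$ is an isomorphism. We may
take $V$ of finite rank. Then $hV$ is compact by holonomicity, so we may also
take $W=k$.

Evaluation at $x$ gives $\Hom_{\D(X)}(N,k[[t]])=\Hom(i^!N,k)$ for all $N$. It
suffices to check this for $N=\mathcal D_X$, where it is Taylor's formula.
Therefore
$$\Hom(hV,k)=\Hom_{\D(U)}(\wt V,k((t)))
=\Hom_{k((t))\langle\partial_t\rangle}(V,k((t))).$$
Under these identifications, our map is induced by the inclusion of
$\Lisse(D^\circ)^\heartsuit$ into $k((t))\langle\partial_t\rangle$-modules.
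This subcategory is closed under extensions, so the inclusion is bijective on
$\on{Ext}^0$ and $\on{Ext}^1$ and injective on $\on{Ext}^2$. The ring
$k((t))\langle\partial_t\rangle$ is hereditary, so all higher Ext groups vanish
in both categories. This proves the adjunction. Finiteness follows from the
compactness of $hV$.
\end{proof}

\subsection{Definition and geometry of $\LS^{\restr}(D^\circ)$}
An $R$-point of $\cY=\LS^{\restr}(D^\circ)$ is a right t-exact symmetric
monoidal functor $\sigma:\Rep(G)\to\BH\otimes R\text{-mod}$. Put
$$\BQ=\QCoh(\cY),\qquad\BK=\BQ\otimes\BQ.$$

\subsubsection{}\label{tannaka}
Taking the fiber of Katz's extension at $1\in\bG_m$ identifies
$\Lisse(D^\circ)^\heartsuit$ with the finite-dimensional representations of an
affine group scheme $H$.

We use the following result \cite[Theorem 1.8.3 and \S\S7.8--7.9]{AGKRRV}. Let
$H$ be an affine group scheme over an algebraically closed field of
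characteristic zero. Suppose the Ext groups between its finite-dimensional
representations are finite-dimensional and vanish above a fixed degree, so that
$\Rep(H)$ is gentle in their sense. Then the category of quasi-coherent sheaves
on $\mathbf{Maps}(\Rep(G),\Rep(H))$ is dualizable.

By Lemma \ref{h} this applies to $\cY_{\bar k}$. Hence the functor
$\BK\to\QCoh(\cY\times\cY)$ becomes an equivalence over $\bar k$, and by descent
it is an equivalence. We identify the two categories.

\subsubsection{}
The two universal local systems on $\cY\times\cY$ define a symmetric monoidal
functor $\Rep(G\times G)\to\BH\otimes\BK$. Let $I\in\CAlg(\BH\otimes\BK)$ be the
image of $\cO(G)$.

\begin{lm}\label{diagonal}
The diagonal $\Delta:\cY\to\cY\times\cY$ is affine, and $\Delta_*\cO$
corepresents the functor $R\mapsto\Maps_{\CAlg}(I,\cO\boxtimes R)$ on
$\CAlg(\BK)$. Every endomorphism of the commutative algebra $\Delta_*\cO$ is
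invertible.
\end{lm}

\begin{proof}
By Lemma \ref{h} and reduction to free algebras, the functor
$R\mapsto\cO\boxtimes R$ on commutative algebras has a left adjoint $h'$, with
$h'(\Sym V)=\Sym(hV)$. This formula shows that $h'$ commutes with pullback to
any $\Spec R\to\cY\times\cY$. It also shows that $h'$ preserves connective
algebras there, since $h$ is left adjoint to a t-exact functor. The algebra
$I_R$ is connective.

Now $\Rep(G)$ is the category of $\cO(G)$-modules in $\Rep(G\times G)$. So an
isomorphism between two $R$-points of $\cY$ is the same as an algebra map
$I_R\to\cO\boxtimes R$. Hence $\cY=\Spec h'(I)$ over $\cY\times\cY$. Finally, an
endomorphism of $\cY$ over $\cY\times\cY$ is homotopic to the identity, as one
sees by composing with a projection.
\end{proof}

For $\BQ$-modules $\BC^1$ and $\BC^2$, the category $\BE=\Fun(\BC^1,\BC^2)$ is a
$\BK$-module. Since $\BQ=\Delta_*\cO\text{-mod}(\BK)$, we have
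$\Fun_\BQ(\BC^1,\BC^2)=\Fun_\BK(\BQ,\BE)=\Delta_*\cO\text{-mod}(\BE)$. In
particular:

\begin{cor}\label{ind}
The forgetful functor $\Fun_\BQ(\BC^1,\BC^2)\to\BE$ is conservative and has the
left adjoint $\ind(f)=\Delta_*\cO\cdot f$.
\end{cor}

\subsection{Construction of the functor}\label{ss:functor}

\subsubsection{}
Let $P\in\Ran_X(S)$. For a map $\Spec R\to S_{\dR}$, let $D_P$ be the
affinization of the completion of $X\times\Spec R$ along the graphs of $P$.
Let $\LS(D_P)$ be the \'etale sheafification of the quotient of
$\mathfrak g$-valued $1$-forms on $D_P$ by gauge transformations. It is a
prestack over $S_{\dR}$. Define $\LS(D_P\setminus x)$ and $\LS(D^\circ)$ in the
same way.

For a single point $y$ we have $\LS(D_y)=BG\times S_{\dR}$. The factorization
category $\Rep(G)$ is $P\mapsto\QCoh(\LS(D_P))$ \cite[Lemma 9.8.1]{Ra3}, and it
is dualizable over $\D(S)$ \cite[\S6]{Ra2}.

\begin{lm}\label{trivial}
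Let $X$ be small and $\sigma\in\cY(R)$. The $G$-bundle on $U\times\Spec R$
underlying $\wt\sigma$ is trivial \'etale locally on $\Spec R$.
\end{lm}

\begin{proof}
The bundle is pulled back from $\bG_m\times\Spec R$, so we work there. Since
$G$ is smooth, we may assume that $R$ is classical. \'Etale locally, $\sigma$
is a homomorphism $H_R\to G_R$, and it factors through an algebraic quotient
$H'$ of $H$. Our bundle is induced from the $H'$-torsor on $\bG_m$ given by
Katz's functor. As $\bG_m$ is affine, this torsor reduces to a Levi subgroup
$L\subset H'$.

By \cite[Theorem 2]{Br}, homomorphisms $L\to G$ form a smooth scheme $M$, and
the conjugation map $G\times M\to M\times M$ is smooth. So \'etale locally
$L_R\to G_R$ is conjugate to a homomorphism defined over a finite extension of
$k$. It remains to recall that a $G$-bundle on $\bG_m$ over $\bar k$ is
trivial: it reduces to a Borel subgroup by Steinberg's theorem, and
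$\on{Pic}(\bG_m)=0$.
\end{proof}

\begin{cnstr}
A point $\sigma\in\cY(R)$ gives a $G$-bundle with connection on $\Spec R((t))$
by extension of scalars. It is the restriction of $\wt\sigma$, formed on any
small neighborhood of $x$. By Lemma \ref{trivial} we get a map
$\cY\to\LS(D^\circ)$. For $P\in\Ran_x(S)$ put
$$\cZ_P=\cY\times_{\LS(D^\circ)}\LS(D_P\setminus x),\qquad\BB_P=\QCoh(\cZ_P).$$
We have $\cZ_{\{x\}}=\cY$, and
$\cZ_{P'\sqcup P}=\LS(D_{P'})\times_{S_{\dR}}\cZ_P$ for $P'$ disjoint from $P$.
The prestack $S_{\dR}$ is 1-affine \cite{Ga1}, and $\Rep(G)_{P'}$ is
dualizable. So $\BB$ is a crystal, and $\QCoh$ turns these products into tensor
products. Thus $\BB$ is a $\BQ$-linear factorization $\Rep(G)$-module category
with core $\BQ$. Define
$$\Fact(\BC)=\BB\otimes_\BQ\BC.$$
Its core is $\BC$, which is the compatibility with forgetful functors in
Theorem \ref{intro}.
\end{cnstr}

\subsection{Main result}
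Fix $\BQ$-modules $\BC^1$ and $\BC^2$. Put $\BM^a=\Fact(\BC^a)$ and
$\BE=\Fun(\BC^1,\BC^2)$. It remains to prove the following.

\begin{thm}\label{main}
The functor $\Fact:\Fun_\BQ(\BC^1,\BC^2)\to\FactFun_{\Rep(G)}(\BM^1,\BM^2)$ is
an equivalence.
\end{thm}

\section{Reductions}\label{s:red}

\subsection{Reduction to morphisms of crystals}
Fix $f\in\BE$. The unit $f\to\ind(f)$ gives a map
$\Id\otimes f\to u^\bullet\Fact(\ind f)$ of morphisms of crystals on $\Ran_U$.
Hence for every $F\in\Fun_{\Ran_x}(\BM^1,\BM^2)$ there is a map
\begin{equation}\label{compare}
\Hom_{\Ran_x}(\Fact(\ind f),F)\longrightarrow
\Hom_{\Ran_U}(\Id\otimes f,u^\bullet F).
\end{equation}
Note that $F$ carries no factorization structure.

\begin{pr}\label{key}
For every smooth curve $X$ and every $F$, the map \eqref{compare} is an
isomorphism.
\end{pr}

\subsubsection{}\label{sieve}
Let $w:\cW\subset\Ran_x$ be an open sieve, and let $F$ be defined only on
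$\cW$. By \ref{adjoints}(b), the map \eqref{compare} for $w_*F$ is the same as
the analogous map for $F$, computed on $\cW$ and $u^{-1}(\cW)$.

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
Let $F$ be a factorization functor. We claim that taking cores gives an
isomorphism
\begin{equation}\label{free}
\Hom_{\FactFun}(\Fact(\ind f),F)\longrightarrow\Hom_\BE(f,F_x).
\end{equation}
By \eqref{bar} and \eqref{barU}, this map is the totalization of the maps
\begin{equation}\label{leveln}
\Hom_{\cR_n}(\Fact(\ind f)_n,F_n)\longrightarrow
\Hom_{\cR_n^\circ}(\Id\otimes f,u^\bullet F_n).
\end{equation}
Consider the curve $U\sqcup\dots\sqcup U\sqcup X$, with $n$ copies of $U$ and
the marked point on $X$. Crystals and their morphisms are determined by
connected test schemes. On these, the marked Ran space of the new curve is
$\Ran_U^n\times\Ran_x$, and its crystal $\BB$ is
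$\Rep(G)^{\boxtimes n}\boxtimes\BB$. The locus $\cR_n$ is an open sieve in it.
By \ref{sieve}, the map \eqref{leveln} is an instance of \eqref{compare} for
the new curve. This proves the claim.

The functor in Theorem \ref{main} preserves colimits, so it has a right
adjoint $\rho$. By \eqref{free}, the object of $\BE$ underlying $\rho(F)$ is
$F_x$. Hence $\rho$ is conservative. Moreover, for a $\BQ$-linear functor $g$,
the unit $g\to\rho(\Fact(g))$ becomes the identity in $\BE$, so it is invertible
by Corollary \ref{ind}. The adjunction is therefore an equivalence.
\end{proof}

\subsection{The section over a small curve}\label{ss:section}
In this subsection $X$ is small. By Lemma \ref{trivial}, the rule
$\sigma\mapsto(\sigma,\wt\sigma|_{D_P\setminus x})$ defines sections
$$\Psi_P:\cY\times S_{\dR}\to\cZ_P$$
of the projections $\cZ_P\to\cY\times S_{\dR}$. They are compatible with base
change and with inclusions $P\subset P'$.

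\begin{lm}\label{affine}
The map $\Psi_P$ is affine. If $P$ is split, then $\cO\to\Psi_{P,*}\cO$ has a
retraction.
\end{lm}

\begin{proof}
Work over some $\Spec R\to S_{\dR}$. We first claim that, for every affine
scheme $W$, the restriction map between mapping prestacks
$$W(D_P\setminus x)\to W(D^\circ)$$
is affine. Both sides commute with limits in $W$, and affine maps are stable
under limits, so we may take $W=\bA^1$. Since $x\in P$, we have
$\cO(D_P)/t=R$. Thus
$$\cO(D_P\setminus x)=\cO(D_P)\oplus t^{-1}R[t^{-1}],$$
compatibly with the same decomposition of $R((t))$. So our map is a base change
of $\bA^1(D_P)\to\bA^1(D_x)$. This is a map of affine schemes, as both sides are
limits of vector bundles over $\Spec R$. The claim follows.

Being a section, $\Psi_P$ is a base change of the diagonal of
$\LS(D_P\setminus x)\to\LS(D^\circ)\times S_{\dR}$. Affineness is \'etale local,
so we may study this diagonal before sheafifying. Trivialize $\Omega^1_X$. Take
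forms $\omega_1,\omega_2\in\mathfrak g(D_P\setminus x)$, and an element
$\gamma_0\in G(D^\circ)$ identifying their restrictions. The corresponding fiber
of the diagonal is the equalizer of the two maps
$$G(D_P\setminus x)\times_{G(D^\circ)}\{\gamma_0\}\rightrightarrows
\mathfrak g(D_P\setminus x)\times_{\mathfrak g(D^\circ)}\{\omega_2|_{D^\circ}\}$$
sending $\gamma$ to $\gamma\cdot\omega_1$ and to $\omega_2$. Both terms are
affine by the claim, so the equalizer is affine.

If $P=\{x,y_1,\dots,y_r\}$ is split, then
$\cZ_P=\cY\times S_{\dR}\times BG^r$. So $\Psi_P$ is a base change of the
diagonal of $BG^r$, and $\cO\to\Psi_{P,*}\cO$ is pulled back from
$k\to\cO(G^r)$. This map splits in $\Rep(G^r\times G^r)$ because $G$ is
reductive.
\end{proof}

\subsubsection{}\label{psi}
It follows that $\Psi_{P,*}$ is continuous and satisfies base change and the
projection formula. Tensor $\Psi^*$ and $\Psi_*$ with $\BC^a$ over $\BQ$. By
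\ref{adjoints}(a) we get adjunctions of crystals
$$\psi_a:\BM^a\rightleftarrows\ul{\BC^a}:\psi_a^R\qquad(a=1,2).$$
The monad $\psi_a^R\psi_a$ is the action of $\Psi_*\cO$, so its unit splits at
split points. Composing on both sides, we obtain an adjunction
\begin{equation}\label{kernel}
\Fun_{\Ran_x}(\BM^1,\BM^2)\rightleftarrows\D(\Ran_x;\BE),\qquad
F\mapsto\psi_2F\psi_1^R,\qquad\cN\mapsto\psi_2^R\cN\psi_1.
\end{equation}
Its unit also splits at split points. There is a similar adjunction on
$\Ran_U$, and the two are compatible with $u^\bullet$.

\subsubsection{}\label{algebras}
Let us compute the left adjoint on the two sources in \eqref{compare}. For
$P\in\Ran_U(S)$ we have $\cZ_{u(P)}=\cY\times\LS(D_P)$. The second component of
$\Psi_{u(P)}$ is the map $\Phi_P:\cY\times S_{\dR}\to\LS(D_P)$,
$\sigma\mapsto\wt\sigma|_{D_P}$. Define commutative algebras
$$\cI^\circ=(\mathrm{id}_\cY\times\Phi)^*\Psi_*\cO\in\D(\Ran_U;\BK),\qquad
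\cI=\Delta_*\Psi^*\Psi_*\cO\in\D(\Ran_x;\BK).$$
By base change, $\cI^\circ_P$ is the algebra of functions on the space of
isomorphisms between $\wt\sigma_1|_{D_P}$ and $\wt\sigma_2|_{D_P}$, where
$(\sigma_1,\sigma_2)\in\cY\times\cY$. Hence $\cI^\circ|_U=\wt I$, and for split
$P=\{y_1,\dots,y_r\}$ multiplication gives
\begin{equation}\label{Isplit}
\cI^\circ_P=y_1^!\wt I\otimes\dots\otimes y_r^!\wt I.
\end{equation}
Since $\Psi_{u(P)}=(\mathrm{id}_\cY\times\Phi_P)\circ\Delta$, we also have
\begin{equation}\label{Iu}
u^!\cI=\Delta_*\Delta^*\cI^\circ=\cI^\circ\otimes\Delta_*\cO.
\end{equation}

On $\Ran_U$, the morphism $\psi_1^R$ is the action of
$\Psi_*\cO\in\Rep(G)\otimes\BQ$ on $\BC^1$. The morphism $\psi_2$ is
$\Phi^*:\Rep(G)\to\ul\BQ$ followed by the action of $\BQ$ on $\BC^2$. Therefore,
naturally in $g\in\BE$,
$$\psi_2\,(\Id\otimes g)\,\psi_1^R=\cI^\circ\cdot g.$$
If $g$ is $\BQ$-linear, this identity extends to $\Ran_x$ as
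$\psi_2\,\Fact(g)\,\psi_1^R=\Psi^*\Psi_*\cO\cdot g$. For $g=\ind f$ the right
side is $\cI\cdot f$. So the map $\Id\otimes f\to u^\bullet\Fact(\ind f)$ goes to
the map $\cI^\circ\cdot f\to u^!\cI\cdot f$ induced by the inclusion of the
first factor in \eqref{Iu}.

By the adjunction \eqref{kernel}, the next statement is therefore Proposition
\ref{key} for morphisms of the form $F=\psi_2^R\cN\psi_1$. It is proved in
Section \ref{s:proof}.

\begin{pr}\label{constant}
Let $X$ be small. For every $\cN\in\D(\Ran_x;\BE)$, the map
$$\Hom(\cI\cdot f,\cN)\to\Hom(\cI^\circ\cdot f,u^!\cN)$$
is an isomorphism.
\end{pr}

\subsection{Reduction to constant crystals}\label{ss:tower}

\begin{proof}[Proof of Proposition \ref{key}, assuming Proposition
\ref{constant}]
Call $F$ \emph{good} if \eqref{compare} is an isomorphism. Good objects are
closed under shifts and extensions.

Choose inductively infinitely many small dense open neighborhoods of $x$ whose
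complements are pairwise disjoint. Any finite set of points lies in one of
them. List them as $X_1,X_2,\dots$ so that each occurs infinitely often. The
marked Ran space of $X_m$ is an open sieve $w_m:\cW_m\subset\Ran_x$. Using the
adjunction \eqref{kernel} for $X_m$, put
$$T_m(F)=w_{m,*}\bigl(\psi_2^R\psi_2\circ w_m^\bullet F\circ
\psi_1^R\psi_1\bigr).$$
This object is good, by Proposition \ref{constant} and \ref{sieve}. By
\ref{psi}, the unit $F\to T_m(F)$ has a retraction at every split point of
$\cW_m$. Define a tower by
$$F^{(0)}=F,\qquad
F^{(m)}=\on{fib}\bigl(F^{(m-1)}\to T_m(F^{(m-1)})\bigr).$$
The cone of $F^{(m)}\to F$ is good, and the map $F^{(m)}\to F^{(m-1)}$ is zero
at split points of $\cW_m$.

Fix $P\in\Ran_x(S)$. By Noetherian induction, $S$ has a finite stratification
such that, on each stratum, $P$ is a split point of some $\cW_m$. Each $\cW_m$
recurs infinitely often. So by Lemma \ref{ghost}, for every $m$ there is $m'>m$
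such that $F^{(m')}_P\to F^{(m)}_P$ is zero.

Apply either side of \eqref{compare} to the tower. By \eqref{end}, the result
is a limit of pro-zero towers, so its limit over $m$ vanishes. Hence the map
\eqref{compare} for $F$ is the limit of the same maps for the cones of
$F^{(m)}\to F$. These are isomorphisms, so $F$ is good.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

It remains to prove Proposition \ref{constant}. From now on $X$ is small.

\subsection{Sheaves generated on powers of the curve}
Let $(Y,\cR)$ be $(U,\Ran_U)$ or $(X,\Ran_x)$. Let $e_n:Y^n\to\cR$ send a tuple
to the smallest point of $\cR$ that contains it. For $P\in\cR(S)$, let
$\Gamma_P\subset Y\times S$ be the union of the graphs. Its $n$-th fiber power
over $S$ has projections
$$Y^n\xleftarrow{\ p\ }\Gamma_P^n\xrightarrow{\ \pi\ }S,$$
and $\pi$ is finite.

\begin{lm}\label{ell}
For any DG category $\BC$, the functor
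$e_n^!:\D(\cR;\BC)\to\D(Y^n)\otimes\BC$ has a left adjoint $\ell^Y_n$, given by
$\ell^Y_n(V)_P=\pi_*p^!V$.
\end{lm}

\begin{proof}
Let $\cG\subset Y^n\times\cR$ consist of the pairs $(y,P)$ with all
$y_a\in P$. Denote its projections also by $p$ and $\pi$. The section
$s(y)=(y,e_n(y))$ is left adjoint to $p$, so $p^!$ is left adjoint to $s^!$.

The fiber of $\cG$ over $P$ is a finite union of sections of $Y^n\times S\to S$.
By descent for finite closed covers, it has the same D-modules as
$\Gamma_P^n$. So $\D(\cG;\BC)$ is the category of sections of the crystal
$P\mapsto\D(\Gamma_P^n)\otimes\BC$, in which $P\subset P'$ acts by pushforward
along $\Gamma^n_P\subset\Gamma^n_{P'}$. The functors $\pi_*$ form a strict
morphism from this crystal to $\ul\BC$. By \ref{adjoints}(a), its right adjoint
is $\pi^!$. Now use $e_n=\pi\circ s$.
\end{proof}

For $V\in\D(Y)\otimes\BK$ and $f\in\BE$, the K\"unneth formula gives
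\begin{equation}\label{kunneth}
\ell^Y_1(V)^{\otimes n}\cdot f=\ell^Y_n(V^{\boxtimes n}\cdot f),
\end{equation}
where the tensor product on the left is the pointwise one.

\subsection{Commutative algebras}
If $\cB$ is a commutative algebra in $\D(\Ran_U;\BK)$ or $\D(\Ran_x;\BK)$, write
$\cB|_U$ for its pullback along $y\mapsto\{y\}$ or $y\mapsto\{x,y\}$,
respectively.

\begin{lm}\label{L}
Let $B\in\CAlg(\BH\otimes\BK)$. In each of the two cases, the functor
$\cB\mapsto\Maps_{\CAlg}(\wt B,\cB|_U)$ is corepresentable, by an algebra
$L_U(B)$ on $\Ran_U$ and an algebra $L_X(B)$ on $\Ran_x$. These algebras and the
canonical map $L_U(B)\to u^!L_X(B)$ have the following properties.
\begin{enumerate}
\item For every $\cN\in\D(\Ran_x;\BE)$, the map
$$\Hom(L_X(B)\cdot f,\cN)\to\Hom(L_U(B)\cdot f,u^!\cN)$$
is an isomorphism.
\item For split $P=\{y_1,\dots,y_r\}\in\Ran_U(S)$, multiplication gives
isomorphisms
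$$y_1^!\wt B\otimes\dots\otimes y_r^!\wt B\to L_U(B)_P,\qquad
L_U(B)_P\otimes L_X(B)_x\to L_X(B)_{u(P)}.$$
\item The algebra $L_X(B)_x$ corepresents the functor
$R\mapsto\Maps_{\CAlg}(B,\cO\boxtimes R)$ on $\CAlg(\BK)$.
\end{enumerate}
\end{lm}

\begin{proof}
We first specify the map in (3). An algebra map $B\to\cO\boxtimes R$ gives
$\wt B\to\cO_U\boxtimes R$. This gives a map from $L_X(B)$ to the constant
algebra with value $R$, and we evaluate it at $\{x\}$.

Corepresentability and all three assertions are now stable under geometric
realizations in $B$. So we may assume $B=\Sym(V)$. By Lemma \ref{ell} and
\eqref{jshriek}, the two functors are then corepresented by
$$L_U(B)=\Sym(\ell^U_1\wt V),\qquad L_X(B)=\Sym(\ell^X_1JV).$$

By \eqref{kunneth} and Lemma \ref{ell}, the map in (1) is the product over $n$
of the $S_n$-invariants of the restriction maps
$$\Hom_{X^n}\bigl((JV)^{\boxtimes n}\cdot f,\,e_n^!\cN\bigr)\to
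\Hom_{U^n}\bigl(\wt V^{\boxtimes n}\cdot f,\,(e_n^!\cN)|_{U^n}\bigr).$$
These are isomorphisms by \eqref{jshriek}.

For split $P$, the schemes $\Gamma_P$ and $\Gamma_{u(P)}$ are disjoint unions
of copies of $S$. Hence
$$(\ell^U_1\wt V)_P=\bigoplus_a y_a^!\wt V,\qquad
(\ell^X_1JV)_{u(P)}=\bigoplus_a y_a^!\wt V\ \oplus\ (\cO_S\boxtimes hV).$$
Applying $\Sym$ gives (2). Finally, $L_X(B)_x=\Sym(hV)$, and the map in (3) is
the adjunction isomorphism of Lemma \ref{h}.
\end{proof}

\subsection{Proof of Proposition \ref{constant}}
Take $B=I$. The identification $\wt I=\cI^\circ|_U$ and the map
$\cI^\circ\to u^!\cI$ induce algebra maps
$$\alpha:L_U(I)\to\cI^\circ,\qquad\beta:L_X(I)\to\cI,$$
compatible with $L_U(I)\to u^!L_X(I)$. By Lemma \ref{L}(1), it suffices to show
that $\alpha$ and $\beta$ are isomorphisms. This can be checked at split points.

For $\alpha$, compare Lemma \ref{L}(2) with \eqref{Isplit}. For $\beta$, Lemma
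\ref{L}(2) and \eqref{Iu} show that $\beta_{u(P)}=\alpha_P\otimes\beta_x$ for
split $P$. So it remains to treat the algebra map
$$\beta_x:L_X(I)_x\to\cI_x=\Delta_*\cO.$$
By Lemma \ref{L}(3) and Lemma \ref{diagonal}, its source is also isomorphic to
$\Delta_*\cO$ as a commutative algebra. By the last assertion of Lemma
\ref{diagonal}, $\beta_x$ is invertible.

This proves Proposition \ref{constant}, and with it Proposition \ref{key} and
Theorems \ref{main} and \ref{intro}. \qed

\end{document}
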